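\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\IQ{\mathbb Q}
\def\IZ{\mathbb Z}
\def\IA{\mathbb A}
\def\IP{\mathbb P}
\def\Qbar{\overline{\IQ}}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\eps{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{A sharp height bound for generators of Galois number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R04, 11G50; Secondary 11R32, 11G05, 13D40}
\keywords{Weil height, small generators, Silverman's inequality, Galois extensions, Mazur's theorem}

\begin{document}

\begin{abstract}
We prove that every generator $\alpha$ of a Galois number field $K$ of degree $d$ has absolute Weil height
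$H(\alpha)\geq \frac12|\Delta_K|^{c/d^{3/2+\eps}}$ with $c=c(\eps)>0$, and that $3/2$ cannot be replaced by a smaller number. The classical inequality of Mahler and Silverman has $2$ in place of $3/2$. More generally, we give a bound for every number field in terms of the degree of its Galois closure. For even $d$ we also determine all cluster points in a problem of Vaaler and Widmer.
\end{abstract}

\maketitle

\section{Introduction}
In this article we determine how small a generator of a Galois number field can be in terms of the discriminant. We also find all limiting exponents of smallest generators in even degree.

Let $H(\cdot)$ be the absolute multiplicative Weil height. For a number field $K$ of degree $d>1$ and discriminant $\Delta_K$ put
$$\delta(K)=\min\{H(\alpha);\ K=\IQ(\alpha)\}.$$
It is known that
\begin{equation}\label{eq:known}
d^{-\frac{1}{2(d-1)}}|\Delta_K|^{\frac{1}{2d(d-1)}}\leq\delta(K)\ll_d|\Delta_K|^{\frac{1}{2d}}.
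\end{equation}
The lower bound goes back to Mahler and Silverman \cite{Sil}. The upper bound was proposed by Ruppert \cite{Rup}. Vaaler and Widmer \cite{VW1} proved it for fields with a real embedding. Widmer \cite{Wid} proved it for abelian fields of large degree, and showed that it is sharp for even $d$. The general case was recently settled by Bhargava and Vemulapalli \cite{BV1}, and by Frei, Sofos and Widmer \cite{FSW} using the quasi-Riemann hypothesis. In \cite{BV2} the exponent is lowered for odd $d$, and the problem of its dependence on the Galois group is raised.

Our concern is the other side of \eqref{eq:known}. Ruppert and Masser observed that it is attained, up to a constant, by the pure fields $\IQ((p/q)^{1/d})$ with primes $p<q<2p$. Ruppert \cite[Question 1]{Rup} asked whether this is always so.

\begin{question}[Ruppert, 1998]\label{q:Ruppert}
Does $\delta(K)\ll_d|\Delta_K|^{\frac{1}{2d(d-1)}}$ hold for all number fields $K$ of degree $d$?
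\end{question}

Counterexamples for every $d>2$ were given by Vaaler and Widmer \cite{VW2} and Dubickas \cite{Dub}, and stronger ones for many composite $d$ in \cite{Wid,BV2}. These come from special families or from counting arguments. We know of no improvement of the lower bound in \eqref{eq:known} that applies to all Galois fields, or even to all cyclic fields of prime degree. Our main result is such an improvement.

\begin{theorem}\label{Thm:1}
For each $\eps>0$ there is $c=c(\eps)>0$ with the following property. If $K$ is a number field of degree $d>1$ whose Galois closure has degree $N$, then
$$\delta(K)\geq\tfrac12|\Delta_K|^{\frac{c}{dN^{1/2+\eps}}}.$$
In particular, every Galois number field $K$ of degree $d>1$ satisfies
$$\delta(K)\geq\tfrac12|\Delta_K|^{\frac{c}{d^{3/2+\eps}}}.$$
For abelian $K$ the last exponent can be replaced by $c_0/(d^{3/2}\log d)$, with an absolute constant $c_0>0$.
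\end{theorem}

So for each sufficiently large $d$ the bound in Question \ref{q:Ruppert} fails for all but finitely many Galois fields of degree $d$, whatever the implied constant. More generally, it can hold for infinitely many fields with given $d$ and $N$ only if $N\gg_\eps d^{2-\eps}$. The pure fields above have $N<d^2$. The exponent in Theorem \ref{Thm:1} is also optimal among Galois fields, apart from $\eps$.

\begin{theorem}\label{Thm:2}
Let $p$ be an odd prime and $d=p(p-1)$. There are infinitely many Galois number fields $K$ of degree $d$ with
$$\delta(K)\leq 3|\Delta_K|^{\frac{1}{d^{3/2}}}.$$
\end{theorem}

Theorem \ref{Thm:1} follows from a statement that involves neither heights nor discriminants. Let $L/\IQ$ be Galois of degree $N>1$ with group $G$, and suppose that the conjugates $\alpha_\sigma=\sigma(\alpha)$ of $\alpha\in L$ generate $L$. Let $m(\alpha)$ be the least value of $\sum_{\sigma\in G}t_\sigma$ over all integers $t_\sigma\geq0$ for which the products
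\begin{equation}\label{eq:products}
\prod_{\sigma\in G}\alpha_\sigma^{e_\sigma}\qquad(0\leq e_\sigma\leq t_\sigma)
\end{equation}
span $L$ over $\IQ$. If they do not yet span $L$, then increasing a suitable $t_\sigma$ by one enlarges their span. Hence $m(\alpha)\leq N-1$, and this trivial bound corresponds to Silverman's inequality.

\begin{theorem}\label{Thm:3}
We have $m(\alpha)\ll_\eps N^{1/2+\eps}$ for every $\eps>0$. If $G$ is abelian then $m(\alpha)\ll N^{1/2}\log N$.
\end{theorem}

The proof runs as follows. If $m(\alpha)$ is large, then every short tuple of conjugates that generates $L$ lies on a unique curve of small degree. These curves fit together into a single curve on which $G$ acts. Hurwitz's bound forces its genus to be $0$ or $1$. We then obtain a large cyclotomic field, or a large division field of an elliptic curve over $\IQ$, inside a field of too small degree.

Some deep arithmetic input cannot be avoided. Suppose an elliptic curve $E/\IQ$ has a rational point $Q$ of order $r\geq3$. Translation by $Q$ and multiplication by $-1$ generate a dihedral group with quotient $\IP^1$. Hilbert's irreducibility theorem gives points $P$ for which $L=\IQ(P)$ is Galois of degree $N=2r$, and is generated by the conjugates $x(P+iQ)$ of $\alpha=x(P)$. By Riemann--Roch the products \eqref{eq:products} span a space of dimension at most $2\sum t_\sigma$, so $m(\alpha)\geq N/2$. Thus Theorem \ref{Thm:3} implies that $r$ is bounded, which is the qualitative form of Mazur's torsion theorem. Mazur's theorems are indeed among our tools.

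The passage from Theorem \ref{Thm:3} to Theorem \ref{Thm:1} is the determinant argument of Silverman \cite{Sil}, in the form used by Roy and Thunder \cite{RT}. Monomials in several elements of a field were used by Ellenberg and Venkatesh \cite{EV} to count number fields. Several conjugates at a time were used by Amoroso and David \cite{AD} and by Amoroso and Masser \cite{AM} for Lehmer's problem in Galois extensions; their bounds depend on the degree alone. The curves of small degree come from a theorem of Bigatti, Geramita and Migliore \cite{BGM}. We do not know whether $3/2$ is optimal for abelian fields, and we make no claim that $c(\eps)$ is effective.

Vaaler and Widmer \cite{VW2} asked for the cluster points of $\log\delta(K)/\log|\Delta_K|$ in degree $d$, that is, for its limits along sequences of distinct fields of degree $d$. Theorems \ref{Thm:1} and \ref{Thm:2} say that for Galois fields every cluster point is at least $d^{-3/2-o(1)}$, and that this is attained for infinitely many $d$. For arbitrary fields, Widmer \cite{Wid} found the cluster points $1/(2d(n-1))$ for all divisors $n>1$ of $d$. For the variant with integral generators and even $d$, Paudel, Petersen and Wang \cite{PPW} obtained an interval of cluster points under the abc conjecture. A short variation of Widmer's construction gives the complete answer in even degree.

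\begin{theorem}\label{Thm:4}
For even $d$ the set of cluster points of $\log\delta(K)/\log|\Delta_K|$ in degree $d$ is the interval $\left[\frac{1}{2d(d-1)},\frac{1}{2d}\right]$.
\end{theorem}

The largest cluster point for odd $d\geq5$ remains unknown.

\section{Galois orbits on curves of small degree}\label{sec:curves}
Throughout this section $L$, $G$, $N$ and $\alpha$ are as in Theorem \ref{Thm:3}, and $D$ is a positive integer with $D^2<N$. An \emph{integral curve} in $\IA^j$ is a reduced closed curve that is defined and irreducible over $\IQ$. It may have several geometric components, which are then conjugate. Its degree is that of its projective closure.

Let $Z\subset\IP^j(\Qbar)$ be a finite set, and let $h$ be the first difference of its Hilbert function. We need two facts.
\begin{itemize}
\item[(M)] If $k\geq1$ and $h(k)\leq k$ then $h(k+1)\leq h(k)$. This is a special case of Macaulay's theorem \cite[Section 4.2]{BH}.
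\item[(BGM)] Suppose $h(k)=h(k+1)=s$ with $1\leq s\leq k$. Then the forms of degree at most $k$ that vanish on $Z$ generate the saturated ideal of a scheme of dimension one and degree $s$, possibly with isolated points, and this ideal is $k$-regular. See \cite[Theorem 3.6]{BGM}, or the survey \cite{Mig}.
\end{itemize}

\begin{lemma}\label{lem:curve}
Suppose the coordinates of $\beta\in L^j$ generate $L$, and let $Z$ be the set of the $N$ conjugates of $\beta$. Suppose that the monomials of degree at most $3N/D$ in these coordinates do not span $L$. Then exactly one integral curve $W\subset\IA^j$ of degree at most $D$ contains $Z$, and $W$ is smooth at the points of $Z$.
\end{lemma}
\begin{proof}
The case $j=1$ is trivial, so let $j\geq2$. Let $V_k\subset L$ be the span of the monomials of degree at most $k$. Then $k\mapsto\dim V_k$ is the Hilbert function of $Z\subset\IP^j$, so $h(k)=\dim V_k/V_{k-1}$ and $\sum_kh(k)=N$. If $h(k)=0$ then $V_{k-1}$ is stable under multiplication by the coordinates of $\beta$, and so equals $L$. Hence $h(k)\geq1$ for all $k\leq 3N/D$.

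The interval $[D,D+N/D)$ contains at least $N/D$ integers, so one of them, say $k_0$, has $h(k_0)\leq D$. By (M) the function $h$ does not increase from $k_0$ on. As $k_0+D<2D+N/D\leq3N/D$, the $D+1$ values $h(k_0),\dots,h(k_0+D)$ all lie in $\{1,\dots,D\}$. Therefore
$$h(k)=h(k+1)=s\quad\text{for some $k$ and $s$ with}\quad 1\leq s\leq D\leq k.$$
Let $Y\supset Z$ be the scheme given by (BGM). It is defined over $\IQ$. By $k$-regularity, the forms of degree $k$ map onto $H^0(Y,\cO_Y(k))$. If all points of $Z$ were isolated in $Y$, these forms would take arbitrary values on $Z$. Then $\dim V_k=N$, contradicting $h(k+1)\geq1$. So some point of $Z$ lies on a one-dimensional component of $Y$. The union of the conjugates of this component is an integral curve $W$ of degree at most $s$, and it contains $Z$.

Two different integral curves of degree at most $D$ have no common component, so they meet in at most $D^2<N$ points. This gives uniqueness. A general projection to the plane shows that $W$ has at most $D(D-1)/2<N$ singular points. Since the points of $Z$ are conjugate, none of them is singular.
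\end{proof}

\begin{proposition}\label{Prop:action}
Suppose that $m(\alpha)>12(N/D)\log_2N$. Then there are a normal subgroup $\Gamma$ of $G$ of index $n\leq D$, a smooth projective geometrically irreducible curve $X$ over $\IQ$ of genus at most $\frac12(D/n)^2$, and an injective homomorphism $\iota:\Gamma\to\Aut(X_L)$ such that
\begin{equation}\label{eq:equivariant}
\tau(\iota(\gamma))=\iota(\tau\gamma\tau^{-1})\qquad(\tau\in G,\ \gamma\in\Gamma).
\end{equation}
On the left, $G=\Gal(L/\IQ)$ acts on $\Aut(X_L)$ in the usual way.
\end{proposition}
\begin{proof}
\emph{Step 1: a compatible system of curves.}
Call $S\subset G$ \emph{admissible} if $|S|\leq4\log_2N$ and the $\alpha_\sigma$ with $\sigma\in S$ generate $L$. For such $S$ take $t_\sigma=\lfloor3N/D\rfloor$ for $\sigma\in S$, and $t_\sigma=0$ otherwise. Then $\sum t_\sigma<m(\alpha)$, so Lemma \ref{lem:curve} applies to the point $(\alpha_\sigma)_{\sigma\in S}$. Let $Z_S$ be its set of conjugates and $W_S\subset\IA^S$ the resulting curve. Let $\cF_S=\IQ(W_S)$, with coordinate functions $x_\sigma$ $(\sigma\in S)$. The local ring $\cO_S$ of $W_S$ at the closed point $Z_S$ is a discrete valuation ring, and $x_\sigma\mapsto\alpha_\sigma$ identifies its residue field with $L$.

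Let $S\subset S'$ be admissible, and let $W'$ be the closure of the projection of $W_{S'}$ to $\IA^S$. It is irreducible over $\IQ$ and contains $Z_S$. It is not finite, because $W_{S'}$ has at most $D<N$ geometric components. So $W'$ is an integral curve. If $W_{S'}\to W'$ has degree $e$, then pulling back a general hyperplane gives $e\deg W'\leq\deg W_{S'}\leq D$. By uniqueness $W'=W_S$. Hence
\begin{equation}\label{eq:tower}
\cF_S\subset\cF_{S'}\qquad\text{and}\qquad[\cF_{S'}:\cF_S]\deg W_S\leq\deg W_{S'}\leq D.
\end{equation}

Next let $\tau\in G$. The point $(\alpha_{\tau\sigma})_{\sigma\in S}$ is the image of $(\alpha_\sigma)_{\sigma\in S}$ under $\tau$. So $\tau S$ is admissible, and renaming the coordinates takes $Z_S$ to $Z_{\tau S}$. By uniqueness it takes $W_S$ to $W_{\tau S}$. This gives an isomorphism
\begin{equation}\label{eq:shift}
\cF_S\to\cF_{\tau S},\qquad x_\sigma\mapsto x_{\tau\sigma}\quad(\sigma\in S).
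\end{equation}

\emph{Step 2: the system stabilises.}
Adjoining a new conjugate of $\alpha$ to a field at least doubles its degree. So there is an admissible $S$ with $|S|\leq\log_2N$. As long as some $\rho\in G$ has $\cF_{S\cup\{\rho\}}\neq\cF_S$, we add $\rho$ to $S$. By \eqref{eq:tower} each step at least doubles $\deg W_S$, so there are at most $\log_2D$ steps. We end with a set $S$, fixed from now on, such that
$$|S|\leq\tfrac32\log_2N\qquad\text{and}\qquad\cF_{S\cup\{\rho\}}=\cF_S\quad\text{for all }\rho\in G.$$
Write $\cF=\cF_S$ and $\cO=\cO_S$. We have now defined $x_\rho\in\cF$ for every $\rho\in G$.

If $S'\supset S$ is admissible, then $\cF_{S'}$ is generated by its subfields $\cF_{S\cup\{\rho\}}$ with $\rho\in S'$. So $\cF_{S'}=\cF$, and the coordinate functions on $W_{S'}$ are the $x_\rho$ just defined. The discrete valuation ring $\cO_{S'}$ dominates $\cO$ and has the same field of fractions, so it equals $\cO$. Thus all $x_\rho$ lie in $\cO$, and the residue map $\pi:\cO\to L$ satisfies $\pi(x_\rho)=\alpha_\rho$.

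\emph{Step 3: the action of $G$.}
Let $\tau,\rho\in G$ and $T=S\cup\{\rho\}$. The set $S\cup\tau T$ has at most $2|S|+1\leq4\log_2N$ elements, so it is admissible. By \eqref{eq:shift} and \eqref{eq:tower} we get an embedding
$$\tilde\tau:\ \cF=\cF_T\to\cF_{\tau T}\subset\cF_{S\cup\tau T}=\cF,\qquad x_\sigma\mapsto x_{\tau\sigma}\quad(\sigma\in T).$$
It is determined by its values on the $x_\sigma$ with $\sigma\in S$, so it does not depend on $\rho$. Therefore $\tilde\tau(x_\rho)=x_{\tau\rho}$ for all $\rho$, and $\tau\mapsto\tilde\tau$ is an action of $G$ on $\cF$.

The elements of $\cO$ are quotients $P/Q$ of polynomials in the $x_\sigma$ $(\sigma\in S)$ with $\pi(Q)\neq0$. For such polynomials $\pi(\tilde\tau Q)=\tau(\pi Q)$. Hence $\tilde\tau\cO\subset\cO$ and
\begin{equation}\label{eq:residue}
\pi\circ\tilde\tau=\tau\circ\pi\quad\text{on }\cO.
\end{equation}
In particular the action is faithful.

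\emph{Step 4: descent.}
Let $F$ be the algebraic closure of $\IQ$ in $\cF$, and put $n=[F:\IQ]$. The curve $W_S$ has $n$ geometric components, each of degree at most $D/n$. So $n\leq D$, and their geometric genus is at most $\frac12(D/n)^2$. The field $F$ is $G$-stable and lies in $\cO$. By \eqref{eq:residue}, $\pi$ identifies it $G$-equivariantly with a subfield of $L$. So $\Gamma=\Gal(L/F)$ is normal in $G$ of index $n$.

The group $G$ acts semilinearly on the field $\cF\otimes_FL$ through the maps $\tilde\tau\otimes\tau$. By Galois descent the fixed field is the function field of a smooth projective geometrically irreducible curve $X$ over $\IQ$, and $L(X)=\cF\otimes_FL$. The genus of $X$ is that of the components of $W_S$. For $\gamma\in\Gamma$ the map $\tilde\gamma\otimes1$ is an $L$-automorphism of $L(X)$, and this defines the injection $\iota$. Finally \eqref{eq:equivariant} holds because
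$$(\tilde\tau\otimes\tau)(\tilde\gamma\otimes1)(\tilde\tau\otimes\tau)^{-1}=\tilde\tau\tilde\gamma\tilde\tau^{-1}\otimes1.\qedhere$$
\end{proof}

\section{Automorphisms of curves of genus zero and one}\label{sec:genus}
We use the following known results on elliptic curves $E$ over $\IQ$. All constants are independent of $E$, and CM means complex multiplication over $\Qbar$.
\begin{itemize}
\item[(E1)] $E(\IQ)$ has at most $16$ torsion points, and a Galois-stable finite cyclic subgroup of $E(\Qbar)$ has order at most $163$ (Mazur \cite{Maz77,Maz78}, Kenku \cite{Ken}).
\item[(E2)] If $E$ has CM and $M$ is a number field of degree $n\geq3$, then $E(M)$ has $O(n\log\log n)$ torsion points (Clark and Pollack \cite[Theorem 1]{CP}).
\item[(E3)] For each prime $\ell$ there is $n_\ell\geq1$ such that the $\ell$-adic Galois image of every non-CM curve $E$ contains $1+\ell^{n_\ell}M_2(\IZ_\ell)$ (Arai \cite[Theorem 1.2]{Ara}).
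\item[(E4)] If $E$ has no CM and $\ell>37$, then the mod $\ell$ image is $\GL_2(\mathbb F_\ell)$ or lies in the normaliser of a non-split Cartan subgroup (Serre \cite{Ser72,Ser81}, Mazur \cite{Maz78}, Bilu, Parent and Rebolledo \cite{BPR}). In the first case the $\ell$-adic image is $\GL_2(\IZ_\ell)$ (Serre \cite[IV-23]{Ser68}).
\end{itemize}
The next lemma combines these with the local analysis of \cite{Ser72}. Arguments of this kind are familiar, but we give the proof since we need uniformity in $E$.

\begin{lemma}\label{lem:torsion}
Let $E$ be an elliptic curve over $\IQ$, and let $T$ be a finite Galois-stable subgroup of $E(\Qbar)$. Then $|T|\ll_\eps[\IQ(T):\IQ]^{1+\eps}$, with a constant independent of $E$.
\end{lemma}
\begin{proof}
By (E2) we may assume that $E$ has no CM. Write $T\cong\IZ/r\IZ\times\IZ/rs\IZ$. Then $E[r]\subset T$, and $rT$ is a Galois-stable cyclic group of order $s$. By (E1) we get $|T|\leq163r^2$. Let $\omega(r)$ be the number of primes dividing $r$. As $7^{\omega(r)}\ll_\eps r^\eps$, it suffices to show that
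\begin{equation}\label{eq:division}
[\IQ(E[r]):\IQ]\gg r^2\,7^{-\omega(r)}.
\end{equation}
Let $r_0$ be the part of $r$ composed of primes $\ell\leq37$. If $\ell^a$ exactly divides $r_0$ and $a\geq n_\ell$, then by (E3) the degree of $\IQ(E[r_0])$ is divisible by $\ell^{4(a-n_\ell)}$. So this degree is $\gg r_0^4$.

Now let $\ell>37$, and let $\ell^a$ exactly divide $r$, with $a\geq1$. Let $r'$ be the part of $r$ composed of primes less than $\ell$, and put $M=\IQ(E[r'])$. We claim that
\begin{equation}\label{eq:step}
[M(E[\ell^a]):M]\geq\ell^{2a}/7.
\end{equation}
Multiplying these bounds over the primes $\ell>37$ dividing $r$ gives \eqref{eq:division}.

Suppose first that the $\ell$-adic representation is surjective. The order of $\GL_2(\IZ/r'\IZ)$ is prime to $\ell$. So $\Gal(M(E[\ell^a])/M)$ is a normal subgroup of $\GL_2(\IZ/\ell^a\IZ)$ of index prime to $\ell$. It therefore contains all elements of $\ell$-power order, and hence $\SL_2(\IZ/\ell^a\IZ)$. This gives \eqref{eq:step}.

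Otherwise, by (E4), the mod $\ell$ image normalises a non-split Cartan subgroup. The curve $E$ becomes semistable over an extension $k$ of degree at most $6$ of the completed maximal unramified extension of $\IQ_\ell$. Suppose the reduction is multiplicative or ordinary. Then $\Gal(\bar k/k)$ acts on $E[\ell]$ by triangular matrices with diagonal $(\chi,1)$, where $\chi$ is the cyclotomic character. The image of $\chi$ has order at least $(\ell-1)/6>2$, so some element has eigenvalues $u$ and $1$ with $u^2\neq1$. Its square lies in the non-split Cartan subgroup and has two distinct eigenvalues in $\mathbb F_\ell$, which is impossible.

So $E$ has good supersingular reduction over $k$. In particular $M\subset k$, and all of $E[\ell^a]$ lies in the formal group. The points of exact order $\ell^a$ are the $\ell^{2a}-\ell^{2a-2}$ zeros of the power series $[\ell^a](z)/[\ell^{a-1}](z)$, whose constant term is $\ell$. Normalise the valuation by $v(\ell)=1$. By the Weierstrass preparation theorem these zeros have positive valuations with sum $1$. One of them therefore has $0<v(z)\leq(\ell^{2a}-\ell^{2a-2})^{-1}$. So the ramification index of $k(E[\ell^a])$ over $\IQ_\ell$ is at least $\ell^{2a}-\ell^{2a-2}$, and
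$$[M(E[\ell^a]):M]\geq[k(E[\ell^a]):k]\geq(\ell^{2a}-\ell^{2a-2})/6\geq\ell^{2a}/7.\qedhere$$
\end{proof}

\begin{proposition}\label{Prop:genus}
Let $\Gamma$, $n$, $X$ and $\iota$ be as in Proposition \ref{Prop:action}, and suppose that $X$ has genus at most $1$. Then $|\Gamma|\ll_\eps n^{1+\eps}$. If $G$ is abelian then $|\Gamma|\leq96$.
\end{proposition}
\begin{proof}
We identify $\Gamma$ with its image under $\iota$. Suppose $X$ has genus $0$. Then $\Gamma$ is a finite subgroup of $\mathrm{PGL}_2(\Qbar)$. So either $|\Gamma|\leq60$, or $\Gamma$ has a cyclic subgroup $\langle\gamma\rangle$ of index at most $2$. In the latter case let $r$ be the order of $\gamma$. On the three-dimensional space of global vector fields on $X_L$, the element $\gamma$ has trace $1+\zeta+\zeta^{-1}$ for a primitive $r$th root of unity $\zeta$. By \eqref{eq:equivariant}, each $\tau\in G$ sends this trace to the trace of $\tau\gamma\tau^{-1}$. Hence it is fixed by $\Gamma$, and so has degree at most $n$. Thus $\varphi(r)\leq2n$ and $|\Gamma|\leq2r\ll_\eps n^{1+\eps}$. If $G$ is abelian the trace is rational, and $r\leq6$.

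Suppose $X$ has genus $1$, and let $E/\IQ$ be its Jacobian. The translations of $X_{\Qbar}$ form a subgroup of index at most $6$ in $\Aut(X_{\Qbar})$, which is isomorphic to $E(\Qbar)$ as a Galois module. Let $T$ be the group of translations in $\Gamma$, so that $[\Gamma:T]\leq6$. By \eqref{eq:equivariant}, $T$ is a Galois-stable subgroup of $E(L)$ on which $G$ acts by conjugation. Since $T$ is abelian, its points are defined over the fixed field $L^T$, which has degree at most $6n$. Lemma \ref{lem:torsion} gives $|\Gamma|\leq6|T|\ll_\eps n^{1+\eps}$. If $G$ is abelian then $T\subset E(\IQ)$, and $|\Gamma|\leq6\cdot16$ by (E1).
\end{proof}

\section{Proofs of Theorems \ref{Thm:1} and \ref{Thm:3}}

\begin{proof}[Proof of Theorem \ref{Thm:3}]
Let $D$ be a positive integer with $D^2<N$, and suppose that
\begin{equation}\label{eq:assume}
m(\alpha)>12(N/D)\log_2N.
\end{equation}
Take $\Gamma$, $n$ and $X$ from Proposition \ref{Prop:action}, and let $g$ be the genus of $X$. If $g\geq2$, Hurwitz's bound gives
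$$N=n|\Gamma|\leq84n(g-1)\leq42D^2.$$
If $g\leq1$, Proposition \ref{Prop:genus} gives $N=n|\Gamma|\ll_\eps D^{2+\eps}$, and $N\leq96D$ if $G$ is abelian. So there is $C=C(\eps)\geq96$ such that \eqref{eq:assume} implies $N\leq CD^{2+\eps}$. For abelian $G$ it implies $N\leq96D^2$.

Since $m(\alpha)<N$, we may assume that $N>C$. Let $D$ be the largest integer with $CD^{2+\eps}<N$. Then $D^2<N$ and $D\gg_\eps N^{1/(2+\eps)}$, and \eqref{eq:assume} must fail. Hence
$$m(\alpha)\ll_\eps N^{1-\frac{1}{2+\eps}}\log N\ll_\eps N^{\frac12+\eps}.$$
For abelian $G$ we may assume $N>96$ and take the largest $D$ with $96D^2<N$. This gives $m(\alpha)\ll N^{1/2}\log N$.
\end{proof}

\begin{lemma}\label{lem:height}
In the setting of Theorem \ref{Thm:3} we have $|\Delta_L|^{1/N}\leq N\,H(\alpha)^{2m(\alpha)}$.
\end{lemma}
\begin{proof}
Choose the $t_\sigma$ with $\sum t_\sigma=m(\alpha)$, and choose a basis $\omega_1,\dots,\omega_N$ of $L$ among the products \eqref{eq:products}. Let $\mathfrak a$ be the fractional ideal they generate, and $\mathrm N\mathfrak a$ its norm. They span a sublattice of $\mathfrak a$. With $\tau$ running over the complex embeddings of $L$, Hadamard's inequality gives
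$$|\Delta_L|^{1/2}\,\mathrm N\mathfrak a\leq|\det(\tau\omega_i)|\leq N^{N/2}\prod_\tau\max_i|\tau\omega_i|.$$
That is, $|\Delta_L|^{1/2}\leq N^{N/2}H(\omega)^N$, where $H(\omega)$ is the absolute height of the projective point $(\omega_1:\dots:\omega_N)$. At every place $v$ we have $\max_i|\omega_i|_v\leq\prod_\sigma\max\{1,|\alpha_\sigma|_v\}^{t_\sigma}$. Conjugates have equal height, so $H(\omega)\leq H(\alpha)^{m(\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
Let $K=\IQ(\alpha)$ with $H(\alpha)=\delta(K)$, and let $L$ be the Galois closure of $K$. By Theorem \ref{Thm:3} we have $m(\alpha)\leq\mu$, where $\mu=C(\eps)N^{1/2+\eps}$ in general and $\mu=C_0N^{1/2}\log N$ for abelian $K$. Enlarging the constants, we may assume $\mu\geq N^{1/2}$. Then $N^{1/(2\mu)}\leq e^{1/e}<2$. Since $|\Delta_K|^{1/d}\leq|\Delta_L|^{1/N}$, Lemma \ref{lem:height} yields
$$\delta(K)\geq N^{-\frac{1}{2\mu}}|\Delta_K|^{\frac{1}{2d\mu}}\geq\tfrac12|\Delta_K|^{\frac{1}{2d\mu}}.\qedhere$$
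\end{proof}

\section{Proofs of Theorems \ref{Thm:2} and \ref{Thm:4}}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Take primes $p<a<b<2a$ and a primitive $p$th root of unity $\zeta$, and put $\beta=(a/b)^{1/p}$. The field $K=\IQ(\zeta,\beta)$ is Galois of degree $d=p(p-1)$. Since $\beta\notin\IQ(\zeta)$, the $d$ numbers $\zeta^i\beta+\zeta^j$ with $0\leq i<p$ and $0<j<p$ are distinct. So $\beta+\zeta$ generates $K$. The primes $a$ and $b$ have ramification index $p$ in $K$, whence $|\Delta_K|\geq(ab)^{(p-1)^2}$. Therefore
$$\delta(K)\leq2H(\beta)=2b^{\frac1p}\leq2(2ab)^{\frac{1}{2p}}\leq3|\Delta_K|^{\frac{1}{2d(p-1)}}.$$
Finally $2(p-1)\geq d^{1/2}$, and letting $a$ grow gives infinitely many fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:4}]
By \eqref{eq:known} all cluster points lie in the stated interval. For the converse write $d=2n$. Take four distinct primes with $d<p<q<2p$ and $d<r<s<2r$, and put
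$$\alpha=\left(\frac{pr^n}{qs^n}\right)^{1/d},\qquad K=\IQ(\alpha),\qquad F=\IQ(\alpha^2)=\IQ\big((p/q)^{1/n}\big).$$
The primes $p$ and $q$ are totally ramified in $K$, so $[K:\IQ]=d$ and $[K:F]=2$. The primes $r$ and $s$ are unramified in $F$. Every prime of $F$ above them ramifies in $K$, since $\alpha^2$ has valuation $\pm1$ there. All other ramified primes divide $d$, and their contribution to $\Delta_K$ is bounded in terms of $d$. Writing $\mathfrak d$ for the relative discriminant of $K/F$, we get
$$|\Delta_K|\asymp_d p^{2(d-1)}r^{2n}\qquad\text{and}\qquad\mathrm N\mathfrak d\geq pq(rs)^n.$$
Silverman's relative inequality \cite[Theorem 2]{Sil} says that $H(\beta)\geq2^{-1/2}(\mathrm N\mathfrak d)^{1/(2d)}$ whenever $K=F(\beta)$. On the other hand $H(\alpha)=(qs^n)^{1/d}$. Hence $\delta(K)\asymp_d(pr^n)^{1/d}$.

Given $u\in[0,1]$, let the primes tend to infinity in such a way that $\log p/\log(pr^n)\to u$. Then
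$$\frac{\log\delta(K)}{\log|\Delta_K|}\longrightarrow\frac{1}{2d\,(1+u(d-2))},$$
and these limits fill the interval.
\end{proof}

\end{document}
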